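# A short proof of global weak solvability for a chemotaxis–Navier–Stokes system with porous medium diffusion and growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of Vorotnikov's existence theorem for a bioconvection model with cell diffusion $\Delta n^m$, $m>(d+1)/3$, in dimensions $d=2,3$. The cell equation is tested with $\ln(1+n^{m-1})$. This one test function handles all admissible exponents, on bounded domains and on the whole space. Approximate solutions are built from linear $L^2$ theory and Schauder's theorem. The proof needs fewer hypotheses than the original and includes the endpoint $m=4/3$, $d=3$. A short supplement covers all $m\ge1$ under quadratic damping.

## 1. The result

Let $T>0$ and $d\in\{2,3\}$. Let $\Omega$ be a bounded $C^2$ domain in $\mathbb R^d$ or $\mathbb R^d$ itself, and put $Q=(0,T)\times\Omega$. We consider

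$$
\begin{aligned}
\partial_t n+u\cdot\nabla n&=\Delta n^m-\nabla\cdot(\chi(c)n\nabla c)+f(n),\\
\partial_t c+u\cdot\nabla c&=\Delta c-k(c)n,\\
\partial_t u+u\cdot\nabla u+\nabla P&=\Delta u-n\nabla\phi,\qquad \nabla\cdot u=0,
\end{aligned}
$$

with $\partial_\nu n^m=\partial_\nu c=0$ and $u=0$ on $\partial\Omega$, and with initial data $(n_0,c_0,u_0)$.

Write $(\cdot,\cdot)$ for the spatial integral of a product and $\|\cdot\|_q$ for the spatial $L^q$ norm. Let $\mathcal V$ be the space of divergence-free fields in $C_c^\infty(\Omega)^d$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. We use the solution concept of [11, Definition 2.1] unchanged.

**Definition.** A *weak solution* is a triple $(n,c,u)$ with $n,c\ge0$ and

$$
\begin{aligned}
&n\in L^\infty(0,T;L^1)\cap L^2(Q)\cap L^m(Q)\cap W^{1,1}(0,T;(W^{1,\infty})^*),\qquad f(n),\ \nabla n^m\in L^1(Q),\\
&c\in L^\infty(0,T;L^\infty\cap H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;(H^1)^*),\\
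&u\in L^\infty(0,T;L^2)\cap L^2(0,T;V)\cap W^{1,1}(0,T;V^*),
\end{aligned}
$$

which takes the initial values in the three dual spaces and satisfies

$$\tfrac d{dt}(n,\zeta)+(\nabla n^m-nu-\chi(c)n\nabla c,\nabla\zeta)=(f(n),\zeta),\tag{1}$$

$$\tfrac d{dt}(c,\theta)+(\nabla c-cu,\nabla\theta)=-(k(c)n,\theta),\tag{2}$$

$$\tfrac d{dt}(u,\psi)+(\nabla u-u\otimes u,\nabla\psi)=-(n\nabla\phi,\psi)\tag{3}$$

a.e. on $(0,T)$, for all $\zeta\in W^{1,\infty}$, $\theta\in H^1$ and $\psi\in V$.

Our standing hypotheses are the following.

- The functions $k,\chi,f$ are continuous on $[0,\infty)$, with $k\ge0$ and $k(0)=0$.
- There is $L\ge0$ with $f(s)\le f(0)+Ls$. Moreover $f(0)\ge0$, and $f(0)=0$ if $\Omega=\mathbb R^d$.
- The potential satisfies $\nabla\phi\in L^2(0,T;L^\infty)$.
- The data satisfy $n_0\ge0$, $\ n_0\ln(2+n_0)\in L^1$, $\ 0\le c_0\in H^1\cap L^\infty$ and $u_0\in H$.

**Theorem 1.** *Let $m>1$ if $d=2$, and $m\ge4/3$ if $d=3$. Then there is a weak solution, and it satisfies $n\in L^{m+2/d}(Q)$.*

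**Theorem 2.** *Let $m\ge1$, and suppose that $f(s)\le f(0)+Ls-\mu s^2$ for some $\mu>0$. If $m=1$, suppose also that $|x|n_0\in L^1$. Then there is a weak solution.*

### Previous results

Theorem 1 contains the main theorem of Vorotnikov [11, Theorem 3.1]. That theorem assumes in addition that

- $m>(d+1)/3$;
- $k,\chi,f\in C^1$ and $\chi'\ge0$;
- $n_0\in L^{\max(1,m/2)}$, $\ n_0\ln n_0\in L^1$ and $|x|n_0\in L^1$.

Theorem 2 contains its subcritical companion [11, Theorem 4.1]. We do not treat the regularity and attractor results of [11].

The proof in [11] combines $\int n\ln n$, a moment of $n$, and the energies of $c$ and $u$ into one functional. Its interpolation and compactness arguments split at $m=2$. For $m>2$ it needs a second a priori estimate and an evolution equation for $n^{m/2}$. The estimates are formal, and most of the approximation procedure is omitted.

There is a large literature on the case $f=0$. For Stokes flow see [5, 9, 12]. For Navier–Stokes flow see Duan and Xiang [6] in two dimensions, and Chung and Kang [4] on $\mathbb R^3$. Smaller exponents are known on smooth bounded convex domains in $\mathbb R^3$. Winkler [13] treats $m=1$, and Zhang and Li [14] treat $m\ge2/3$, both under structural conditions linking $k$ and $\chi$. The preprint [15] treats $m>10/9$ with general sensitivity, $k(c)=c$ and more regular data.

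The proofs in [13–15] also use a coupled functional. They construct classical solutions of a regularized system and continue them globally by higher-order and Stokes semigroup estimates. These results do not contain the theorem of [11], and we know of no other proof of it in its full generality.

### What is new

The main contribution is the proof; the weaker hypotheses are by-products. There are three simplifications.

1. **One test function for all $m>1$.** The function $\ln(1+n^{m-1})$ has a nonnegative primitive, and its dissipation is $|\nabla n^m|^2/(n+n^m)$. This controls both $\nabla n^m$ in $L^1$ and $n$ in $L^{m+2/d}$. No moment estimate, second entropy or case distinction at $m=2$ is needed.
2. **No coupled functional.** Each equation is estimated separately in terms of the number $X=\iint n^2$. The result is $X\le C\delta(1+X)+C_\delta$ for every $\delta>0$.
3. **One approximation and one limit.** A cutoff confines $n$ to $[1/j,j]$, so the approximate solutions are bounded and global by construction. Nothing has to be smoothed, and no classical solvability theory or Stokes operator is used. A single compactness argument serves all three unknowns.

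Several ingredients are borrowed. Controlling $c$ and $u$ by the $L^2$ norm of $n$, and obtaining uniform integrability of $f(n)$ from a logarithm, are ideas of [11]. Gradient interpolation against $\|c\|_\infty$ is standard for consumption models; see [12]. Our test function is a porous medium variant of the modified entropy $(1+n)\ln(1+n)$, used by Nagai [7] to avoid moments. Lifting the data off zero is the usual approximation of the porous medium equation [10]. The compactness step is an elementary instance of the Aubin–Lions–Dubinskii principle [3, 8], which we prove directly.

## 2. Standard tools

We use the theorems of Schauder, Helly and Vitali, the Sobolev embeddings, and the following textbook facts; see [1, Chapters 9–10], [2, Chapter III] and [8]. Let $U$ be a bounded $C^2$ domain, and put
$$W=L^2(0,T;H^1(U))\cap H^1(0,T;H^1(U)^*).$$
This space embeds continuously in $C([0,T];L^2(U))$ and compactly in $L^2((0,T)\times U)$.

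**(A) Lions' theorem.** On $(0,T)\times U$, let $a>0$ with $a,1/a\in L^\infty$, and let $b\in L^\infty$ and $F,h\in L^2$. For each $v_0\in L^2(U)$ there is a unique $v\in W$ with $v(0)=v_0$ and
$$\langle v',\zeta\rangle+(a\nabla v-vb-F,\nabla\zeta)=(h,\zeta)\qquad(\zeta\in H^1(U)).$$
Its norm in $W$ is bounded in terms of the norms just listed.

**(B) Chain rule.** Let $v\in W$ take values in a closed interval $J$. Let $\Phi(x,s)$ be continuous, with $\ell=\partial_s\Phi$ Lipschitz on $\overline U\times J$. Then $\int\Phi(x,v)$ is absolutely continuous in time, with derivative $\langle v',\ell(x,v)\rangle$. This follows by smoothing $v$ in time.

When we test with $\ell(v)$, with $\ell$ independent of $x$, the transport term vanishes. Indeed, for divergence-free $u\in C_c^\infty(U)^d$,
$$(vu,\nabla\ell(v))=-(u,\nabla\Phi(v))=0.$$

**(C) Neumann heat equation.** If $a=1$, $b=F=0$ and $v_0\in H^1$ in (A), then $v\in L^2(0,T;H^2)\cap C([0,T];H^1)$ and $\partial_\nu v=0$. Moreover $\|\nabla v\|_2^2$ is absolutely continuous, and
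$$\tfrac12\tfrac d{dt}\|\nabla v\|_2^2+\|\Delta v\|_2^2=-(h,\Delta v).$$

**(D) Two inequalities.** For $z\in W^{1,1}(U)$, and for $v\in H^2(U)$ with $\partial_\nu v=0$,
$$\|z\|_{d/(d-1)}\le C(\|\nabla z\|_1+\|z\|_1),\qquad \|D^2v\|_2\le C\|\Delta v\|_2 .$$
By scaling, one constant serves for all balls of radius at least $1$.

## 3. Approximate solutions

Let $j\ge2$ be an integer. Constants $C$ never depend on $j$ or on the small parameter $\delta$ used below. Constants $C_\delta$ may depend on $\delta$, but not on $j$.

Put $\Omega_j=\Omega$ if $\Omega$ is bounded, and $\Omega_j=\{|x|<j^{1/4}\}$ otherwise. In both cases
$$\int_{\Omega_j}(1+|x|)\,dx\le Cj,\qquad f(0)|\Omega_j|\le C.\tag{4}$$
In this section and the next, $U=\Omega_j$, and integrals are over $\Omega_j$ or $Q_j=(0,T)\times\Omega_j$.

Choose a sequence $\psi_1,\psi_2,\dots\in\mathcal V$ that is dense in $V$. Let $V_j$ be the span of those $\psi_i$, $i\le j$, that are supported in $\Omega_j$. These spaces increase, and their union is dense in $V$ and in $H$.

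Let $M=\|c_0\|_\infty$. Let $\pi$ and $\sigma$ be the nearest-point projections of $\mathbb R$ onto $[1/j,j]$ and $[0,M]$. For $s\in[1/j,j]$ define
$$g_j(s)=\min\{s-1/j,\ j-s\},\qquad f_j(s)=\min\{f(s-1/j),\ j-s\}.$$
Then $0\le g_j(s)\le s$, $\ f_j(s)\le f(0)+Ls$ and $|f_j(s)|\le|f(s-1/j)|$. At the endpoints,
$$g_j(1/j)=g_j(j)=0,\qquad f_j(1/j)\ge0\ge f_j(j).\tag{5}$$

**Lemma 3.** *There are $n,c\in W$ and $u\in H^1(0,T;V_j)$, with $1/j\le n\le j$ and $0\le c\le M$, that satisfy (2) for $\theta\in H^1(\Omega_j)$, (3) for $\psi\in V_j$, and*
$$\langle n',\zeta\rangle+(\nabla n^m-nu-\chi(c)g_j(n)\nabla c,\nabla\zeta)=(f_j(n),\zeta)\qquad(\zeta\in H^1(\Omega_j)).\tag{6}$$
*Their initial values are $\pi n_0$, $c_0$, and the $L^2$ projection of $u_0$ onto $V_j$.*

*Proof.* Let $\mathcal K\subset L^2(Q_j)^2$ be the closed convex set of pairs $(\bar n,\bar c)$ with values in $[1/j,j]\times[0,M]$. Given such a pair, solve successively, with the stated initial values,

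$$
\begin{aligned}
(u',\psi)+(\nabla u-u\otimes u,\nabla\psi)&=-(\bar n\nabla\phi,\psi),\\
\langle c',\theta\rangle+(\nabla c-cu,\nabla\theta)&=-(k(\bar c)\bar n,\theta),\\
\langle n',\zeta\rangle+(m\bar n^{m-1}\nabla n-nu-\chi(\bar c)g_j(\bar n)\nabla c,\nabla\zeta)&=(f_j(\bar n),\zeta).
\end{aligned}
$$

The first problem is an ODE in $V_j$ with a quadratic nonlinearity and an $L^2$ forcing. Taking $\psi=u$ gives
$$\tfrac12\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\le\tfrac12\|u_0\|_2^2+\|\nabla\phi\|_{L^2(0,T;L^\infty)}\|\bar n\|_{L^2(Q_j)}\sup_{[0,t]}\|u\|_2 .$$
Hence $u$ exists on $[0,T]$, and
$$\sup_t\|u\|_2^2+\iint|\nabla u|^2\le C\Big(1+\iint\bar n^2\Big).\tag{7}$$
By Gronwall's lemma, $u\in C([0,T];V_j)$ depends continuously on $\bar n$.

The other two problems are linear and are uniquely solvable by (A). For fixed $j$, their solutions are bounded in $W$, uniformly over $\mathcal K$. So the map $\Lambda(\bar n,\bar c)=(\pi n,\sigma c)$ sends $\mathcal K$ into a compact subset of $\mathcal K$.

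The map $\Lambda$ is continuous. Indeed, take a convergent sequence in $\mathcal K$. Along a subsequence, the coefficients of the linear problems converge boundedly a.e., and their solutions converge weakly in $W$ and strongly in $L^2(Q_j)$. The limits solve the limiting linear problems, so uniqueness identifies them.

Schauder's theorem now gives a fixed point, at which $\bar n=\pi n$ and $\bar c=\sigma c$. Test the third equation with $e=n-\pi n$, using (B). We have $\nabla n\cdot\nabla e\ge0$, and $\nabla e=0$ a.e. on $\{e=0\}$. Also $\bar n=j$ where $e>0$, and $\bar n=1/j$ where $e<0$. Thus (5) gives $g_j(\bar n)\nabla e=0$ and $f_j(\bar n)e\le0$. It follows that $\frac d{dt}\|e\|_2^2\le0$. Since $e(0)=0$, we get $n=\bar n$.

Likewise $k(\bar c)(c-\sigma c)\ge0$, because $k(0)=0\le k(M)$. Testing the second equation with $c-\sigma c$ therefore gives $c=\bar c$. ∎

## 4. The estimate

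Let $m$ be as in Theorem 1, and let $(n,c,u)$ be given by Lemma 3. Put
$$p=m+\frac2d,\qquad w=n+n^m,\qquad G=\frac{\nabla n^m}{\sqrt w},\qquad X=\iint n^2<\infty .$$
The hypothesis on $m$ says exactly that $m>1$ and $p\ge2$. We prove that

$$
\begin{aligned}
&\sup_t\big(\|n\|_1+\|c\|_{H^1}+\|u\|_2\big)\\
&\quad+\iint\Big(n^2+n^p+|G|^2+|f_j(n)|\ln(2+n)+|D^2c|^2+|\nabla c|^4+|\nabla u|^2\Big)\le C.
\end{aligned}\tag{8}
$$

**Step 1: mass and oxygen.** Take $\zeta=1$ in (6) and use (4) and Gronwall's lemma. Take $\theta=c$ in (2). This gives
$$\sup_t\big(\|n\|_1+\|c\|_2\big)+\iint|\nabla c|^2\le C.\tag{9}$$

Since $u$ and $n$ are bounded, (C) applies to $c$ with $h=-u\cdot\nabla c-k(c)n$. For a.e. $t$ we have $\nabla c\in H^1\subset L^6$ and $\partial_\nu c=0$. We may therefore integrate by parts:
$$\int|\nabla c|^4=-\int c\,\nabla\cdot(|\nabla c|^2\nabla c)\le CM\|\nabla c\|_4^2\|D^2c\|_2 .$$
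By (D), $\|\nabla c\|_4^2+\|D^2c\|_2\le C\|\Delta c\|_2$. As $u$ is divergence-free and compactly supported,
$$(u\cdot\nabla c,\Delta c)=-(\nabla u,\nabla c\otimes\nabla c)\le C\|\nabla u\|_2\|\Delta c\|_2 .$$
Hence
$$\tfrac12\tfrac d{dt}\|\nabla c\|_2^2+\|\Delta c\|_2^2\le C\big(\|\nabla u\|_2+\|n\|_2\big)\|\Delta c\|_2 .$$
Young's inequality and (7) yield
$$\sup_t\big(\|u\|_2^2+\|\nabla c\|_2^2\big)+\iint\big(|\nabla u|^2+|D^2c|^2+|\nabla c|^4\big)\le C(1+X).\tag{10}$$

**Step 2: the test function.** Let
$$\ell(s)=1+\frac m{m-1}\ln(1+s^{m-1}),\qquad \Phi(s)=\int_0^s\ell\ \ge0 .$$
Then $\ell'(s)=ms^{m-1}/(s+s^m)$, so $\nabla\ell(n)=G/\sqrt w$. Also $\ell(s)$ lies between two positive multiples of $\ln(2+s)$. In particular, (4) gives
$$\int\Phi(\pi n_0)\le\int\Phi(n_0)+\Phi(1/j)|\Omega_j|\le C.$$

Test (6) with $\ell(n)$, which (B) allows because $1/j\le n\le j$:
$$\frac d{dt}\int\Phi(n)+\int|G|^2=\int\chi(c)\frac{g_j(n)}{\sqrt w}\,\nabla c\cdot G+\int f_j(n)\ell(n).$$
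Use Young's inequality and the bound $f_j(n)\le2(f(0)+Ln)-|f_j(n)|$, and integrate in time:
$$\iint\Big(\tfrac12|G|^2+|f_j(n)|\ell(n)\Big)\le C+C\iint\frac{n^2}{n+n^m}|\nabla c|^2+2\iint(f(0)+Ln)\ell(n).$$

Since $m>1$, both $s^2/(s+s^m)$ and $\ell(s)$ are at most $\delta s+C_\delta$, for every $\delta>0$. By Cauchy–Schwarz and (10), $\iint n|\nabla c|^2\le C(1+X)$. The terms multiplied by $C_\delta$ are bounded by (4) and (9). Therefore
$$\iint\Big(|G|^2+|f_j(n)|\ln(2+n)\Big)\le C\delta(1+X)+C_\delta .\tag{11}$$

**Step 3: closing the estimate.** Put $r=m+1/d$. Hölder's inequality, (9) and (D) give
$$\int n^p\le\|n\|_1^{1/d}\,\|n^r\|_{d/(d-1)}\le C\int\big(|\nabla n^r|+n^r\big).$$
Now $|\nabla n^r|=\frac rm\,(n^{2/d}w)^{1/2}|G|$, where $n^{2/d}w\le n+2n^p$. Also $1<r<p$. So, for every $\varepsilon>0$,
$$|\nabla n^r|+n^r\le\varepsilon n^p+C_\varepsilon\big(n+|G|^2\big).$$
Fixing a small $\varepsilon$ and absorbing, we obtain
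$$\iint n^p\le C\Big(1+\iint|G|^2\Big).\tag{12}$$

Finally, $p\ge2$ implies $n^2\le n+n^p$. This is the only use of $p\ge2$. By (9), (11) and (12),
$$X\le C\delta(1+X)+C_\delta .$$
Choosing $\delta$ small gives $X\le C$. Now (9)–(12) give (8).

## 5. Passage to the limit

Restore the index $j$. All functions and derivatives are computed in $\Omega_j$ and then extended by zero. Write $Q'=(0,T)\times\Omega'$, where $\Omega'$ is an arbitrary bounded open subset of $\Omega$. The choice $\Omega'=\Omega$ is allowed when $\Omega$ is bounded. For large $j$ we have $\Omega'\subset\Omega_j$. By (8), all fluxes and sources in (6), (2) and (3) are bounded in $L^1(Q')$, and so is $\nabla n_j^m=\sqrt{w_j}\,G_j$.

**Step 1: convergence almost everywhere.** Let $v_j$ be any of $n_j,c_j,u_j$. Fix $\zeta\in C_c^\infty(\Omega)$, or $\zeta\in\bigcup_iV_i$ in the case of $u_j$. By the equations, the functions $t\mapsto(v_j(t),\zeta)$ are bounded in $W^{1,1}(0,T)$ for large $j$.

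Helly's theorem and a diagonal argument give a subsequence along which these functions converge at every $t$, for a countable dense family of $\zeta$. By the uniform-in-time bounds in (8), they then converge for every $\zeta\in C_c^\infty(\Omega)$. For $u_j$, this uses that $u_j(t)\in H$ and that $\bigcup_iV_i$ is dense in $H$.

Let $K\subset\Omega$ be compact, and let $\varrho_h$ be a spatial mollifier of small radius $h$. We have just shown that $\varrho_h*v_j$ converges pointwise and boundedly on $(0,T)\times K$, for each fixed $h$.

The inequality $|a-b|^m\le|a^m-b^m|$ for $a,b\ge0$ gives, for $|y|\le h$,
$$\int_0^T\!\!\int_K|n_j(t,x-y)-n_j(t,x)|^m\le h\,\|\nabla n_j^m\|_{L^1(Q')}\le C_Kh,$$
where $\Omega'$ is a fixed neighbourhood of $K$. The same holds for $c_j$ and $u_j$ with exponent $1$ in place of $m$. Consequently
$$\|v_j-\varrho_h*v_j\|_{L^1((0,T)\times K)}\le C_Kh^{1/m},$$
uniformly for large $j$. So $v_j$ is Cauchy in $L^1((0,T)\times K)$. Along a further subsequence, $(n_j,c_j,u_j)\to(n,c,u)$ a.e. in $Q$.

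It follows that $g_j(n_j)\to n$ and $f_j(n_j)\to f(n)$ a.e. By (8), Fatou's lemma and weak compactness, $n\in L^p(Q)$, and $(n,c,u)$ has all the sign and integrability properties in the Definition other than those of $\nabla n^m$ and of the time derivatives. These are checked below.

**Step 2: the nonlinear terms.** Along a subsequence we have the weak convergences
$$n_j\rightharpoonup n,\quad G_j\rightharpoonup G,\quad\nabla u_j\rightharpoonup\nabla u\quad\text{in }L^2(Q),\qquad \nabla c_j\rightharpoonup\nabla c\quad\text{in }L^4(Q),$$
where $G$ now denotes the weak limit.

By Vitali's theorem, an a.e. convergent sequence bounded in $L^a(Q')$ converges in $L^b(Q')$ for $1\le b<a$. The sequence $u_j$ is bounded in $L^3(Q)$, because
$$\int|u_j|^3\le\|u_j\|_2\|u_j\|_4^2\le C\|u_j\|_{H^1}^2 .$$
Since $n_j$ is bounded in $L^2(Q)\cap L^p(Q)$ with $p>m$, we obtain the strong convergences
$$u_j\to u,\quad c_j\to c,\quad k(c_j)\to k(c),\quad\sqrt{w_j}\to\sqrt w\quad\text{in }L^2(Q'),$$
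$$\chi(c_j)g_j(n_j)\to\chi(c)n\quad\text{in }L^{4/3}(Q'),\qquad n_j^m\to n^m\quad\text{in }L^1(Q').$$

Each product in the equations pairs a strongly convergent factor with a weakly convergent factor in the dual space. It therefore converges weakly in $L^1(Q')$. In particular $\nabla n_j^m\rightharpoonup\sqrt w\,G$. Thus $\nabla n^m=\sqrt w\,G$, which lies in $L^1(Q)$ because $w\in L^1(Q)$.

For the growth term, let $R>0$. On $\{n_j\le R\}$ we have $|f_j(n_j)|\le\max_{[0,R]}|f|$, while (8) gives
$$\iint_{\{n_j>R\}}|f_j(n_j)|\le\frac C{\ln(2+R)} .$$
So $f_j(n_j)$ is uniformly integrable, and it converges to $f(n)$ in $L^1(Q')$.

**Step 3: the equations and the initial values.** Take $\zeta,\theta\in W^{1,\infty}(\Omega)$ with bounded support, and $\psi\in\bigcup_iV_i$. Multiply the approximate equations by $\eta\in C^1([0,T])$ with $\eta(T)=0$, integrate by parts in time, and let $j\to\infty$. The initial values converge in $L^1(\Omega')$. By Step 2 we obtain (1)–(3) in time-integrated form, with data $(n_0,c_0,u_0)$.

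The limiting fluxes and sources are integrable on the whole domain:

- in (1), $\nabla n^m$, $nu$, $\chi(c)n\nabla c$ and $f(n)$ lie in $L^1(Q)$;
- in (2), $\nabla c$, $cu$ and $k(c)n$ lie in $L^2(Q)$;
- in (3), $\nabla u$, $u\otimes u$ and $n\nabla\phi$ lie in $L^1(0,T;L^2)$, where we use $V\subset L^4$.

Hence the identities extend to all $\theta\in H^1$ and $\psi\in V$ by density. On $\mathbb R^d$ they extend to all $\zeta\in W^{1,\infty}$ by dominated convergence: use $\zeta(x)\xi(x/R)$, with $\xi\in C_c^\infty$ equal to $1$ near $0$, and let $R\to\infty$.

The identities now say that $n$, $c$ and $u$ equal their initial data plus the time integral of a function in $L^1(0,T;(W^{1,\infty})^*)$, $L^2(0,T;(H^1)^*)$ and $L^1(0,T;V^*)$, respectively. This gives the time regularity, the initial conditions, and (1)–(3) a.e. in time. Theorem 1 is proved. ∎

## 6. Quadratic damping: proof of Theorem 2

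Lemma 3 and the estimates (9) and (10) hold for every $m\ge1$. Taking $\zeta=1$ in (6) now gives
$$\frac d{dt}\int n+\mu\int(n-1/j)^2\le C+L\int n .$$
By (4) and (9), $X\le C$. If $m>1$, then (9)–(12) give (8), and Section 5 applies unchanged.

Let $m=1$. We replace the definitions of Section 4 by $p=2$, $\ w=n+e^{-|x|}$, $\ G=\nabla n/\sqrt w$, and
$$\ell(x,s)=1+\ln(1+se^{|x|}),\qquad \Phi(x,s)=\int_0^s\ell=(s+e^{-|x|})\ln(1+se^{|x|}).$$
These functions satisfy
$$\ln(2+s)\le\ell\le1+|x|+\ln(1+s),\qquad 0\le\Phi\le s\ell\le s+\Phi,\qquad|\nabla_x\Phi|\le s .$$
The moment hypothesis and (4) give $\int\Phi(x,\pi n_0)\le C$.

Test (6) with $\ell(x,n)$, whose gradient is $(\nabla n+nx/|x|)/w$. The transport term is
$$(nu,\nabla[\ell(x,n)])=-(u\cdot\nabla n,\ell(x,n))=(u,(\nabla_x\Phi)(x,n))\le\int n|u| .$$
Since $g_j(n)\le n\le w$, Young's inequality gives
$$\big(\nabla n-\chi(c)g_j(n)\nabla c\big)\cdot\nabla[\ell(x,n)]\ge\tfrac12|G|^2-Cn\big(1+|\nabla c|^2\big).$$
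Also $\int(f(0)+Ln)\ell\le C+L\int\Phi$, because $f(0)=0$ unless $\Omega$ is bounded. Treating the source as in Section 4, we obtain
$$\frac d{dt}\int\Phi+\int\Big(\tfrac12|G|^2+|f_j(n)|\ell\Big)\le C+C\int\Phi+C\int n\big(|u|+|\nabla c|^2\big).$$
The last integral is bounded in $L^1(0,T)$, by (10) and $X\le C$. Gronwall's lemma gives (8). We still have $p>m$, and the limit $w=n+e^{-|x|}$ lies in $L^1(Q)$. So Section 5 again applies unchanged. ∎
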